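\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Rationally Smooth Affine Schubert Varieties]{A Short Proof of the Pattern Criterion for Rationally Smooth Affine Schubert Varieties of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\begin{abstract}
Billey and Crites proved that an affine permutation indexes a rationally smooth Schubert variety exactly when it avoids $3412$ and $4231$ or is a twisted spiral permutation. We give a short combinatorial proof. Sufficiency comes from a direct count of edges in the Bruhat graph. Necessity comes from one fact about a rationally smooth element: each of its flattenings to $S_4$ or $\wt{S}_3$ covers at most three elements in Bruhat order.
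\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The singularities of a Schubert variety can often be read from the permutation that indexes it. The first result of this kind, by Lakshmibai and Sandhya \cite{LS}, says that for $w\in S_n$ the variety $X_w$ is smooth exactly when $w$ avoids $3412$ and $4231$. In finite type $A$ the same condition describes rational smoothness. In affine type $A$ there are further rationally smooth varieties, built from the spiral varieties of Mitchell \cite{Mitchell}. Billey and Crites showed that these are the only new ones.

\begin{thm}[{\cite[Theorem 1.1]{BC}}]\label{thm:main}
For $n\ge3$ and $w\in\wt{S}_n$, the variety $X_w$ is rationally smooth exactly when
\begin{enumerate}
\item $w$ avoids both $3412$ and $4231$, or
\item $w$ is one of the twisted spiral permutations of Section~\ref{s:spirals}.
\end{enumerate}
\end{thm}

The proof in \cite{BC} is the only one we know of; later work such as \cite{RS,OR} quotes the result. For sufficiency, it factors the Poincar\'e polynomial by induction in the manner of Gasharov \cite{Gasharov}, using parabolic decompositions, and it appeals to Mitchell's computation for the spirals. For necessity, it normalizes an occurrence of a pattern and works through the ways in which the occurrence can interleave with its translates.

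Here we give a proof that needs no factorization and no normalization of patterns. Beyond the standard description of Bruhat order on $\wt{S}_n$, it uses only the Carrell--Peterson criterion and the accompanying inequality of Deodhar. Neither the Lakshmibai--Sandhya theorem nor Mitchell's results are assumed. For sufficiency, we bound the degree of a vertex $x$ of the Bruhat graph in terms of the value $N(x,x)$ of a symmetric function of two vertices. Avoiding $3412$ makes $N$ constant, and avoiding $4231$ gives its value. For necessity, we show that rational smoothness passes to flattenings, and then count coatoms in rank three.

Several ingredients come from earlier work. The hull in Section~\ref{s:hull} is the periodic form of Sj\"ostrand's right hull \cite{Sjostrand}. For finite Weyl groups, the fact that flattening preserves rational smoothness is due to Billey--Postnikov \cite{BP} and Billey--Braden \cite{BilleyBraden}. Our proof of the affine case rests on Lemma~\ref{l:dihedral}, which adapts Hultman's argument on broken rhombi \cite[Section 5]{Hultman}. Gaetz and Gao \cite[Section 3.2]{GG} recently obtained a stronger, local form of that lemma and of its consequence for reflection subgroups from the nil-Hecke ring, in the course of reducing the Lookup Conjecture to rank three. Comparing the numbers of atoms and coatoms is the method that \cite{BC} applies to $4231$ and to some occurrences of $3412$.

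Section~\ref{s:background} fixes notation. Section~\ref{s:hull} shows that both families in Theorem~\ref{thm:main} are rationally smooth. Section~\ref{s:flatten} treats flattening, and Section~\ref{s:converse} uses it to finish the proof. Section~\ref{s:further} records a corollary and a question.

\section{Background and Notation}\label{s:background}

We refer to \cite{Kumar} for Schubert varieties and to \cite{BB} for Coxeter groups.

\subsection{Bruhat Graphs and Rational Smoothness}
Let $W$ be a finite or affine Weyl group, with identity $e$, length function $\ell$ and set of reflections $T$. The \emph{Bruhat graph} joins $x$ to $xt$ for each $t\in T$, and $x\le w$ means that some path from $w$ to $x$ goes down in length at each step. For $x\le w$, put
$$\deg_w(x)=\#\{t\in T: xt\le w\}.$$
Then $\deg_w(w)=\ell(w)$. We call $w$ rationally smooth when $X_w$ is.

\begin{prop}\label{p:CP}
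The following conditions on $w\in W$ are equivalent.
\begin{enumerate}
\item $w$ is rationally smooth.
\item The polynomial $P_w(q)=\sum_{x\le w}q^{\ell(x)}$ is palindromic.
\item $\deg_w(x)\le\ell(w)$ for all $x\le w$.
\end{enumerate}
\end{prop}

With equality in (3), this is the Carrell--Peterson criterion \cite[Theorem E]{Carrell}. The two forms agree by Deodhar's inequality $\deg_w(x)\ge\ell(w)$, which holds for all $x\le w$ in any Coxeter group \cite{Dyer}.

A \emph{coatom} of $w$ is an element $x\le w$ of length $\ell(w)-1$. By (2), a rationally smooth element has no more coatoms than $W$ has simple reflections.

\subsection{Affine Permutations}\label{s:affine}
The group $\wt{S}_n$ consists of the bijections $i\mapsto w_i$ of $\Z$ with $w_{i+n}=w_i+n$ and $\sum_{i=1}^n(w_i-i)=0$. A \emph{window} of $w$ is a list $[w_{a+1},\dots,w_{a+n}]$. The list alone determines $w$, since its sum determines $a$. A \emph{class} is a residue class modulo $n$. We say that $w$ \emph{contains} $\pi\in S_4$ if $w_{i_1},\dots,w_{i_4}$ are ordered like $\pi$ for some integers $i_1<\dots<i_4$, which need not lie in distinct classes. Otherwise $w$ \emph{avoids} $\pi$.

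The reflections are the elements $t_{ij}$ with $i\not\equiv j\pmod n$, where $t_{ij}$ exchanges $i+kn$ with $j+kn$ for all $k$. The simple ones are $s_i=t_{i,i+1}$. For $i<j$ we have $wt_{ij}<w$ exactly when $w_i>w_j$ \cite[Section 8.3]{BB}. In this case we write $i\to j$, call the pair an \emph{inversion}, and say that $i$ and $j$ are \emph{inverted} with each other. The length $\ell(w)$ counts inversions up to translation by $n$. The \emph{half-turn} $w\mapsto w^*$, where $w^*_i=-w_{-i}$, permutes the simple reflections, preserves Bruhat order, and preserves containment of $3412$.

The \emph{drift} $w_i-i$ is constant on each class and strictly decreases along arrows. So congruent positions are never inverted, and all arrows between two classes $A$ and $B$ point the same way. For $a\in A$, the elements of $B$ inverted with $a$ therefore form a possibly empty \emph{string}
$$B(a)=\{b,\ b+n,\ \dots,\ b+(m-1)n\},$$
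and $B(a+n)=B(a)+n$. Its size is the \emph{multiplicity} $m(A,B)=m(B,A)$, the number of inversions between $A$ and $B$ up to translation. These numbers are the edge weights in the inversion graph of Bj\"orner and Brenti \cite{BB96}. We say that an inversion $i\to j$ \emph{splits} if $i\to k\to j$ for some $k$.

\begin{prop}[{\cite[Lemma 2.2]{LLMS}}]\label{p:cover}
If $i\to j$ does not split, and $j-i<n$ or $w_i-w_j<n$, then $wt_{ij}$ is a coatom of $w$.
\end{prop}

If $j\in B$, the two inequalities say respectively that $j$ is the first or the last element of $B(i)$.

\subsection{Twisted Spiral Permutations}\label{s:spirals}
Let $u^{(i)}$ be the longest element of the subgroup generated by the simple reflections other than $s_i$. It reverses the interval $[i+1,i+n]$. Following \cite{BC}, the \emph{twisted spiral permutations} are the elements
$$u^{(i)}s_is_{i-1}\cdots s_{i-k(n-1)+1}\quad\text{and}\quad u^{(i)}s_is_{i+1}\cdots s_{i+k(n-1)-1}\qquad(i\in\Z,\ k\ge1).$$
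In the first product, the entry $i+n$ of $u^{(i)}$ moves left past $k$ blocks, each made of $n-1$ consecutive decreasing values. In the second, the entry $i+1-n$ moves right past $k$ such blocks. So the twisted spiral permutations are exactly the elements with a window of one of the forms
\begin{align}
&[\,g+n+kn,\ g+n-1,\ \dots,\ g+1\,],\label{e:spiral1}\\
&[\,g+n-1,\ \dots,\ g+1,\ g-kn\,],\label{e:spiral2}
\end{align}
with $g\in\Z$ and $k\ge1$. Here $g=i-kn$ and $g=i+1+(k-1)n$, respectively. The half-turn exchanges the two forms.

\section{Counting Edges in the Hull}\label{s:hull}

This section proves the sufficiency half of Theorem~\ref{thm:main}, by checking condition (3) of Proposition~\ref{p:CP}.

\begin{thm}\label{thm:sufficient}
If $w\in\wt{S}_n$ avoids $3412$ and $4231$, or is a twisted spiral permutation, then $w$ is rationally smooth.
\end{thm}

For $i\in\Z$, put
$$\lambda_i=\min_{j\ge i}w_j,\qquad \mu_i=\max_{j\le i}w_j,\qquad H_i=[\lambda_i,\mu_i].$$
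The family of intervals $H_i$ is the \emph{hull} of $w$. Both $\lambda_i$ and $\mu_i$ are weakly increasing in $i$, and $H_{i+n}=H_i+n$.

\begin{lemma}\label{l:hull}
If $x\le w$, then $x_i\in H_i$ for all $i$.
\end{lemma}

\begin{proof}
This holds for $w$. Suppose it holds for $x$, and let $i<j$ with $x_i>x_j$. Then $\lambda_i\le\lambda_j\le x_j<x_i\le\mu_i\le\mu_j$, so it holds for $xt_{ij}$.
\end{proof}

Let $h(i,a)$ be $1$ if $a\in H_i$ and $0$ otherwise.

\begin{lemma}\label{l:product}
Suppose $w$ avoids $3412$. If $a,b\in H_i\cap H_j$ and $c\in H_k$, then
$$\bigl(h(i,c)-h(j,c)\bigr)\bigl(h(k,a)-h(k,b)\bigr)=0.$$
\end{lemma}

\begin{proof}
Suppose both factors are nonzero, with $i<j$ and $a<b$. After a half-turn if needed, $c$ lies in $H_j$ and not in $H_i$. Thus $a<b\le\mu_i<c$. The interval $H_k$ contains $c$ and exactly one of $a$ and $b$, which must be $b$. Hence
$$\lambda_j\le a<\lambda_k\le b\le\mu_i<c\le\mu_j.$$
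In particular $j<k$, and $w$ takes the values $\mu_i,\mu_j,\lambda_j,\lambda_k$ at positions satisfying
$$p_1\le i<p_2\le j\le p_3<k\le p_4.$$
We have $p_2\ne p_3$ because $\mu_j>\lambda_j$. So the four values are distinct, and they form a $3412$ pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
First let $w$ avoid both patterns. For $x,y\le w$, let $N(x,y)$ be the number of pairs $(i,k)\in\Z^2$, up to translation by $(n,n)$, such that $y_k\in H_i$ and $x_i\in H_k$. Exchanging $i$ and $k$ shows that $N(x,y)=N(y,x)$. For any set $R$ of representatives of the classes,
$$N(x,y)=\sum_{i\in R}\sum_{k\in\Z}h(i,y_k)\,h(k,x_i),$$
and only finitely many terms are nonzero. If also $xt_{ij}\le w$, choose $R$ to contain $i$ and $j$. Then
$$N(x,y)-N(xt_{ij},y)=\sum_{k\in\Z}\bigl(h(i,y_k)-h(j,y_k)\bigr)\bigl(h(k,x_i)-h(k,x_j)\bigr).$$
Lemma~\ref{l:hull} gives $x_i,x_j\in H_i\cap H_j$ and $y_k\in H_k$, so every term vanishes by Lemma~\ref{l:product}. The Bruhat graph of $[e,w]$ is connected and $N$ is symmetric, so $N$ is constant.

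We evaluate it at $(w,w)$. All pairs $(i,i)$ are counted, and so are all inverted pairs, in both orders. If a pair with $i<k$ and $w_i<w_k$ were counted, we would have $\lambda_k\le w_i<w_k\le\mu_i$. The value $\mu_i$ would then occur to the left of $i$ and $\lambda_k$ to the right of $k$, so $\mu_i,w_i,w_k,\lambda_k$ would be a $4231$ pattern. Hence $N(w,w)=n+2\ell(w)$.

By Lemma~\ref{l:hull}, $N(x,x)$ counts the pairs $(i,i)$, and it counts both $(i,k)$ and $(k,i)$ whenever $xt_{ik}\le w$. Therefore
$$n+2\deg_w(x)\le N(x,x)=N(w,w)=n+2\ell(w),$$
and $w$ is rationally smooth.

Now let $w$ be a twisted spiral permutation. After a half-turn if needed, it has the window \eqref{e:spiral1} on some interval $R$ of positions. The class of the first position has multiplicity $k+1$ with every other class, and the remaining multiplicities are $1$. So $\ell(w)=\binom n2+k(n-1)$.

Let $x\le w$. Since $\lambda_i=g+1$ for $i\in R$, Lemma~\ref{l:hull} lets us write $x_i=g+r_i+nb_i$ with $1\le r_i\le n$ and $b_i\ge0$. The $r_i$ are distinct, and $x$ and $w$ have the same sum over $R$, so $\sum_{i\in R}b_i=k$. Every reflection has the form $t=t_{i,j+dn}$ with $i<j$ in $R$ and $d\in\Z$. The element $xt$ takes the values $x_j+dn$ and $x_i-dn$ at $i$ and $j$, so $xt\le w$ forces $-b_j\le d\le b_i$. Thus
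\[
\deg_w(x)\le\sum_{i<j}(b_i+b_j+1)=k(n-1)+\binom n2=\ell(w).\qedhere
\]
\end{proof}

\section{Flattening Affine Permutations}\label{s:flatten}

Let $k\ge2$, and let $I\subseteq\Z$ be either a set of $k$ integers in distinct classes or a union of $k$ classes. For $x\in\wt{S}_n$, the \emph{flattening} $x^I$ is obtained by restricting $x$ to $I$ and renumbering $I$ and $x(I)$ in increasing order. In the first case $x^I\in S_k$. In the second case we fix a numbering of $I$ by $\Z$ and take the unique numbering of $x(I)$ for which $x^I\in\wt{S}_k$. For example, omitting the positions divisible by $4$ flattens $[7,0,-2,5]$ to $[6,1,-1]$. Our aim here is the following theorem.

\begin{thm}\label{thm:flatten}
If $w\in\wt{S}_n$ is rationally smooth, then so is $w^I$.
\end{thm}

Put $T_I=\{t_{ij}\in T:i,j\in I\}$. Exchanging entries in $I$ commutes with renumbering, and the direction of an edge depends only on the relative order of the entries exchanged. So $x\mapsto x^I$ identifies each coset $x\langle T_I\rangle$, together with its edges labeled by $T_I$, with the Bruhat graph of $S_k$ or $\wt{S}_k$. Downward edges correspond to downward edges.

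Call a set of reflections a \emph{line} if it is one of the following:
\begin{enumerate}
\item $\{t_{ab},t_{cd}\}$, where $a,b,c,d$ lie in distinct classes;
\item $T_J$, where $J$ consists of three integers in distinct classes;
\item $T_J$, where $J$ is a union of two classes.
\end{enumerate}
Two distinct reflections lie on exactly one line. It has type (1), (2) or (3) according as they move zero, one or two common classes. If both reflections belong to $T_I$, then so does the whole line. For a line $L$, each coset of $\langle L\rangle$ is identified as above with the Bruhat graph of one of the dihedral groups $S_2\times S_2$, $S_3$ and $\wt{S}_2$. In such a group, two elements are adjacent exactly when their lengths have opposite parity. Moreover, if $y$ has length $l\ge1$, then $[e,y]$ has $l$ elements of each parity.

Fix $w$. For $x\le w$ and $E\subseteq T$, write $d_E(x)=\#\{t\in E:xt\le w\}$. If $E$ is $T$ or $T_I$ and $t\in E$, then the sets $L\setminus\{t\}$, for lines $L$ with $t\in L\subseteq E$, partition $E\setminus\{t\}$. So whenever $x,xt\le w$,
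\begin{equation}\label{e:lines}
d_E(x)-d_E(xt)=\sum_{L:\ t\in L\subseteq E}\bigl(d_L(x)-d_L(xt)\bigr).
\end{equation}
The proof of the next lemma follows Hultman \cite{Hultman}.

\begin{lemma}\label{l:dihedral}
Let $w$ be rationally smooth. If $x,xt\le w$ and $L$ is a line containing $t$, then $d_L(x)=d_L(xt)$.
\end{lemma}

\begin{proof}
Otherwise, choose $x,t,L$ with $d_L(x)>d_L(xt)$ and $\ell(x)$ as large as possible. Regard $K=x\langle L\rangle\cap[e,w]$ as a finite order ideal in a dihedral group, and let $l$ be the length of $x$ in that group. The neighbors of $x$ in $K$ all have the same value of $d_L$, namely the number of elements of $K$ with the parity of $x$.

One of these neighbors lies above $x$. Indeed, if not, then $d_L(x)=l\ge1$, while the interval below $x$ already gives $d_L(xt)\ge l$. So we may choose $t\in L$ with $xt>x$. By the maximality of $\ell(x)$, we then have $d_{L'}(xt)\le d_{L'}(x)$ for every line $L'$ containing $t$. The inequality is strict for $L'=L$. Now \eqref{e:lines} with $E=T$ gives $\deg_w(x)>\deg_w(xt)$. But both degrees equal $\ell(w)$ by the Carrell--Peterson criterion.
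\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flatten}]
Let $v\le w^I$, and let $x\in w\langle T_I\rangle$ satisfy $x^I=v$. A downward path from $w^I$ to $v$ lifts to a downward path from $w$ to $x$ with labels in $T_I$. Thus $x\le w$, and $d_{T_I}$ is constant along the path by Lemma~\ref{l:dihedral} and \eqref{e:lines}. In the same way, the neighbors of $v$ in $[e,w^I]$ lift to neighbors of $x$ in $[e,w]$. Hence
$$\deg_{w^I}(v)\le d_{T_I}(x)=d_{T_I}(w)=\ell(w^I),$$
and Proposition~\ref{p:CP} applies.
\end{proof}

The groups $S_4$ and $\wt{S}_3$ each have three simple reflections, so we obtain the following.

\begin{cor}\label{c:star}
Every rationally smooth $w\in\wt{S}_n$ has this property:
\begin{equation}\label{e:star}
\text{each flattening of $w$ to $S_4$ or $\wt{S}_3$ has at most three coatoms.}\tag{$*$}
\end{equation}
\end{cor}

\section{When $w$ Contains $3412$ or $4231$}\label{s:converse}

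It remains to prove the next theorem. Throughout this section, $n\ge3$ and $w\in\wt{S}_n$ satisfies \eqref{e:star}.

\begin{thm}\label{thm:converse}
If $w$ contains $3412$ or $4231$, then $w$ is a twisted spiral permutation.
\end{thm}

\begin{lemma}\label{l:four}
No occurrence of $3412$ or $4231$ in $w$ uses four distinct classes.
\end{lemma}

\begin{proof}
In $S_4$, the element $3412$ has the four coatoms $1432$, $2413$, $3142$, $3214$, and $4231$ has the four coatoms $2431$, $3241$, $4132$, $4213$.
\end{proof}

To describe what \eqref{e:star} says about three classes, we need one definition.

\begin{definition}
Let $U=A\cup B\cup C$ be a union of three classes. We call $B$ and $C$ \emph{twins in $U$} if some $b\in B$ and $c\in C$ are inverted, are adjacent in $U$, and have values adjacent in $w(U)$. Such $b$ and $c$ are \emph{partners}.
\end{definition}

By periodicity, every element of $B\cup C$ then has a partner. Two partners compare in the same way with every other element of $U$, both in position and in value. It follows that $m(A,B)=m(A,C)$ and $m(B,C)=1$. In particular, the partner of $b$ is the only element of $C$ inverted with $b$.

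\begin{lemma}\label{l:three}
Let $U$ be a union of three classes. Suppose that one of its three multiplicities is at least $3$, or that two of them are at least $2$. Then the multiplicities are $1,m,m$ for some $m\ge2$, and the two classes with multiplicity $1$ are twins in $U$.
\end{lemma}

\begin{proof}
By the preceding remarks it is enough to find twins. Replacing $w$ by $w^U$, we may assume that $n=3$ and that $w$ has at most three coatoms. List the classes as $A,B,C$ in order of weakly decreasing drift, so that arrows go from earlier classes to later ones. Put $p=m(A,B)$, $q=m(B,C)$ and $r=m(A,C)$.

Fix $a\in A$. Let $b$ be the first element of $B$ after $a$, and let $c$ be the first element of $C$ after $b$. Then
$$B(a)=\{b+3k:0\le k<p\},\qquad C(b)=\{c+3k:0\le k<q\}.$$
So $3p-3<w_a-w_b<3p$, where for $p=0$ the lower bound comes from the order of the drifts. Likewise $3q-3<w_b-w_c<3q$. Three integers with distinct residues modulo $3$ form an arithmetic progression modulo $3$. Hence there are $\epsilon,\eta\in\{0,1\}$ with
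$$b-a=c-b=1+\epsilon,\qquad w_a-w_b=3p-2+\eta,\qquad w_b-w_c=3q-2+\eta.$$
Adding these gives $c-a$ and $w_a-w_c$, and we find
\begin{equation}\label{e:string}
C(a)=\{c+3k:-\epsilon\le k\le p+q-2+\eta\}.
\end{equation}
In particular we have the known relation $|r-(p+q)|\le1$; compare \cite[Section 3]{BCL}.

We now count coatoms with Proposition~\ref{p:cover}. Only inversions from $A$ to $C$ can split. If $pq=0$, then none splits, and we get $\min(p+q,2)+\min(r,2)$ coatoms. The multiplicities are then $0$, $p+q$ and $r$, so the hypothesis forces $p+q\ge2$ and $r\ge2$. This gives four coatoms, which is too many.

Thus $p,q\ge1$. The inversion $a\to c+3k$ splits exactly when $0\le k\le p+q-2$. So $\epsilon+\eta$ ends of the string \eqref{e:string} give coatoms, and
$$\min(p,2)+\min(q,2)+\epsilon+\eta\le3.$$
If $p=q=1$, then $r=1+\epsilon+\eta\le2$, contrary to the hypothesis. Hence $\max(p,q)\ge2$, which forces $\min(p,q)=1$ and $\epsilon=\eta=0$. If $p=1$, then $b=a+1$ and $w_b=w_a-1$, so $A$ and $B$ are twins. If $q=1$, then $B$ and $C$ are twins in the same way.
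\end{proof}

Call two classes \emph{far} from each other if their multiplicity is at least $3$.

\begin{lemma}\label{l:far}
If $w$ contains $3412$ or $4231$, then some two classes are far.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:four}, two positions $a,a'$ of an occurrence lie in one class $A$. They are not inverted, so they carry the $34$ or the $12$ of $3412$, or the $23$ of $4231$. In each case the other two positions, say $b\in B$ and $c\in C$, are inverted with both $a$ and $a'$.

Suppose no two classes are far. Then $A(b)=A(c)=\{a,a'\}$. Translating a position translates its string, so $B\ne C$, and $c$ is the only element of $C$ with this string. By Lemma~\ref{l:three}, $B$ and $C$ are twins in $U=A\cup B\cup C$. The partner of $b$ has the string $\{a,a'\}$, so it is $c$. But in $3412$ the positions $b$ and $c$ are not inverted, and in $4231$ they are not adjacent in $U$.
\end{proof}

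\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{l:far} there are far classes $A$ and $B$, with arrows from $A$ to $B$, say. By Lemma~\ref{l:three}, any third class is far from exactly one of them, and is a twin of the other in the union of the three.

Suppose both possibilities occur, so that $C$ is a twin of $A$ and $D\ne C$ is a twin of $B$. Since $m(A,B)\ge3$, there are $a\in A$ and $b\in B$ with $b-n,\,b,\,b+n\in B(a)$. The positions $a,\ a+n,\ b,\ b+n$ carry a $3412$ pattern. Let $c\in C$ be the partner of $a$ and let $d\in D$ be the partner of $b$. Then $c$ compares with $a+n$, $b$ and $b+n$ as $a$ does, and $d$ compares with $a+n$ and $b+n$ as $b$ does. Also $m(B,C)\ge3$ and $m(B,D)=1$, so $b$ and $d$ are partners in $B\cup C\cup D$ by Lemma~\ref{l:three}. Thus $d$ compares with $c$ as $b$ does. It follows that $c,\ a+n,\ d,\ b+n$ carry a $3412$ pattern in four distinct classes, contradicting Lemma~\ref{l:four}.

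So one of $A$ and $B$ is far from every other class. Call it $F$, and fix $f\in F$. Take any $i,j$ with $f<i<j<f+n$, and let $U$ be the union of the classes of $f$, $i$ and $j$. By Lemma~\ref{l:three}, the classes of $i$ and $j$ are twins in $U$. The elements of $U$ adjacent to $i$ are $f$ and $j$, so $j$ is the partner of $i$. Hence $w_i>w_j$, and no element of the class $w(F)$ lies between these values.

The values $w_{f+1},\dots,w_{f+n-1}$ therefore decrease, and they lie between two successive elements $g$ and $g+n$ of $w(F)$. So they are $g+n-1,\dots,g+1$. Write $w_f=g+zn$. Then $F$ has multiplicity $|z|$ with every other class, so $|z|\ge3$. If $z>0$, the window starting at $f$ is \eqref{e:spiral1} with $k=z-1$. If $z<0$, the window starting at $f+1$ is \eqref{e:spiral2} with $k=-z-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both families are rationally smooth by Theorem~\ref{thm:sufficient}. Conversely, a rationally smooth $w$ satisfies \eqref{e:star} by Corollary~\ref{c:star}, so it belongs to one of the families by Theorem~\ref{thm:converse}.
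\end{proof}

\section{Further Directions}\label{s:further}

Section~\ref{s:converse} used nothing about $w$ except \eqref{e:star}. So the proof also gives a criterion with no exceptional family.

\begin{cor}
For $n\ge3$, an element of $\wt{S}_n$ is rationally smooth if and only if each of its flattenings to $S_4$ or $\wt{S}_3$ has at most three coatoms.
\end{cor}

Billey and Postnikov \cite{BP} detect rational smoothness in all finite Weyl groups by patterns of bounded rank. It would be interesting to know whether counting coatoms in flattenings of bounded rank detects it in the other affine Weyl groups.

\end{document}
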